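\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\qq}{{\mathbb Q}}
\newcommand{\rr}{{\mathbb R}}
\newcommand{\nn}{{\mathbb N}}
\DeclareMathOperator{\gin}{gin}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Small spaces of multipliers]{On the absence of small spaces of multipliers in Hilbert's 17th problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary: 11E25, 11E76, 12D15, 13P10, 14P99}

\begin{abstract}
A multiplier of a psd form $p$ is a non-zero form $h$ for which $hp$ is a sum of squares. Reznick showed that, unless every psd form of degree $m$ in $n$ variables is a sum of squares, no finite set contains a multiplier for each of them. On the other hand, $p$ is its own multiplier, so a linear space of dimension $N=\binom{n+m-1}{m}$ always suffices. We show that this trivial solution is optimal for all $n\ge18$ and all even $m\ge4$. No finite union of spaces of dimension less than $N$ suffices, and the only spaces of dimension $N$ that do are the multiples of the trivial one by a sum of squares. In the remaining cases of Reznick's theorem, $N$ is optimal up to an absolute constant factor, even among semialgebraic families.
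\end{abstract}

\maketitle

\section{Introduction}

Write $H_m=H_m(\rr^n)$ for the space of real forms of degree $m$ in $n$ variables, and put
$$
N=\dim H_m=\binom{n+m-1}{m}.
$$
Throughout, $m=2d$ is even. A polynomial is {\it psd} if it takes no negative value, and {\it sos} if it is a sum of squares of polynomials. A form is {\it pd} if it is positive away from the origin. The psd forms and the sos forms in $H_m$ make up closed convex cones $P_{n,m}\supseteq\Sigma_{n,m}$; for the second cone, closedness is due to Robinson \cite{Ro}. Hilbert \cite{Hi1} proved that $\Delta_{n,m}=P_{n,m}\setminus\Sigma_{n,m}$ is non-empty exactly when $n\ge3$, $m\ge4$ and $(n,m)\ne(3,4)$.

We call a non-zero $h$ a {\it multiplier} of $p$ if $hp$ is sos. Every multiplier of a non-zero psd polynomial is psd. By Artin's solution \cite{A} of Hilbert's 17th problem, each psd form has a multiplier which is a square $q^2$, and $q$ is then a {\it denominator} for it.

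Say that a set of forms {\it serves} $P_{n,m}$ if it contains a multiplier of every $p\in P_{n,m}$. The space $H_m$ serves, since we may take $h=p$. So does $fH_m$, for any non-zero sos form $f$. Two questions suggest themselves. Can a linear space of smaller dimension serve, if its members may have as large a degree as we like? And if we give up linearity, how many parameters does a serving family need?

\section{What is known about the multiplier}

Large degree is a real advantage. Reznick \cite{Re2} proved that every pd form has a power of $\sum x_i^2$ as a multiplier, and Scheiderer \cite{Sc1} proved the same for every psd ternary form. The exponent depends on the form, and this cannot be avoided. The main theorem of \cite{Re3} says that no single form serves $P_{n,m}$ when $\Delta_{n,m}\ne\emptyset$, and its corollary says that no finite set does. In other words, a finite union of spaces of dimension one never serves.

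Upper bounds on the degree give serving spaces. Hilbert \cite{Hi2} showed that $H_{m-4}$ serves $P_{3,m}$, so the trivial solution can be beaten for ternary forms. For general $(n,m)$, Lombardi, Perrucci and Roy \cite{LPR} bounded the degree of a denominator by a tower of five exponentials.

In the other direction, Blekherman, Gouveia and Pfeiffer \cite{BGP} found psd quartics whose sos multipliers must have degree growing linearly with $n$. We shall use their theorem on the hypercube. A degree bound does not by itself answer our questions, since a space of small dimension may consist of forms of huge degree, and since a multiplier need not be sos.

\section{Recent results and two new theorems}

Scheiderer \cite{Sc2} has shown that $P_{n,m}$ is not a spectrahedral shadow when $\Delta_{n,m}\neq\emptyset$. This strengthens the theorem of \cite{Re3}, because $\{p: hp \text{ is sos}\}$ is such a shadow for each fixed $h$. It does not restrict multipliers that vary in a linear space, as the example of $H_m$ shows. Very recently, Coleman and Pasechnik \cite{CP} proved that $H_2$ serves $P_{4,4}$, which is another case in which the trivial solution is not the best.

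Our main result is that nothing of this kind happens in $18$ or more variables.

\begin{theorem}\label{main}
Suppose $n\ge18$ and $m\ge4$. Let $V_i\subseteq H_{D_i}$, $1\le i\le s$, be linear spaces of dimension at most $N$, where $s$ and the degrees $D_i$ are arbitrary. Then $V_1\cup\dots\cup V_s$ serves $P_{n,m}$ if and only if $V_i=fH_m$ for some $i$ and some non-zero sos form $f$.
\end{theorem}

Thus ``dimension one'' in Reznick's result may be replaced by ``dimension $N-1$'', and by nothing larger. The second theorem covers all of Reznick's cases, and does not assume linearity.

\begin{theorem}\label{nonlinear}
Suppose $\Delta_{n,m}\ne\emptyset$, and let $\mathcal H$ be a semialgebraic set of non-zero forms of bounded degree which serves $P_{n,m}$. Then the dimension of $\mathcal H$ modulo scalars is at least
$$
\binom{\lfloor m/6\rfloor+1}{2}\quad\text{if } n=3,\qquad\qquad
\frac18\binom{n+d-3}{n-1}\quad\text{if } n\ge4.
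$$
\end{theorem}

These bounds are positive, so Theorem \ref{nonlinear} contains both the theorem and the corollary of \cite{Re3}. For fixed $n$ they have the same order $m^{n-1}$ as $N$.

\begin{corollary}\label{cor}
Let $\lambda(n,m)$ be the least dimension of a linear space of forms that serves $P_{n,m}$.
\begin{enumerate}
\item If $n\ge18$ and $m\ge4$, then $\lambda(n,m)=N$. Moreover, for each $D$ there is $p\in P_{n,m}$ all of whose multipliers of degree at most $D$ have at least $N$ terms.
\item There is an absolute constant $c_0>0$ such that $c_0N\le\lambda(n,m)\le N$ whenever $\Delta_{n,m}\ne\emptyset$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) follows from Theorem \ref{main}. For its second sentence, take the finitely many spaces spanned by fewer than $N$ monomials of a common degree at most $D$. For (2), use Theorem \ref{nonlinear} for each of the values $3\le n\le17$.
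\end{proof}

The plan for Theorem \ref{main} is as follows. In \cite{Re3}, a single multiplier is degenerated to a monomial. We degenerate a space to its generic initial space, which is spanned by monomials. If this is not the trivial space, its members have degree less than $m$ in the last variable $y$. A non-zero psd polynomial with that property cannot vanish on $d$ hyperplanes $y=\text{const}$, and this lets us apply \cite{BGP} to multipliers that are not sos. We obtain one monomial of large degree, and a patchworking construction in the manner of Viro \cite{V} produces many more. A count then shows that the dimension exceeds $N$.

\section{The proofs}

Put $k=n-1$, call the variables $x_0,\dots,x_k$, and write $y=x_k$. We pass between forms of even degree and polynomials by setting $x_0=1$; this respects multipliers. Let $\nn=\{0,1,\dots\}$ and
$$
N_j(e)=\binom{j+e}{j}.
$$
This counts the monomials of degree at most $e$ in $j$ variables, and also those of degree exactly $e$ in $j+1$ variables. In particular, $N=N_k(m)$. To {\it normalize} a polynomial is to divide it by the norm of its coefficient vector.

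We use three standard facts; the first two are the tools of \cite{Re3}.
\begin{itemize}
\item If $h_t$ is a multiplier of $p_t$, the degrees are bounded, $p_t\to p$ and $h_t\to h\ne0$, then $h$ is a multiplier of $p$.
\item If $\ell$ has degree one and $\ell^2g$ is sos, then $g$ is sos.
\item The vertices of the Newton polytope of a psd polynomial have even coordinates \cite{Re1}. In particular, its degree in any group of variables is even.
\end{itemize}

We begin with the patchworking. The {\it even part} of a polynomial is the sum of those terms whose monomials are squares.

\begin{lemma}\label{patch}
Let $F(x_1,\dots,x_r)$ be psd and not sos, of degree $a_i$ in $x_i$. Let $\Lambda\subset(2\nn)^r$ be a non-empty finite set such that, for all $v,v'\in\Lambda$ and all $i$, either $v_i=v_i'$ or $|v_i-v_i'|>a_i$. Let $\mathcal H$ be a semialgebraic set of polynomials of bounded degree whose non-zero even parts form, modulo scalars, a set of dimension less than $|\Lambda|$. Then some psd polynomial $P$ supported in $\Lambda+\supp F$ has no multiplier in $\mathcal H$.
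\end{lemma}

\begin{proof}
Write $t^\xi x=(t^{\xi_1}x_1,\dots,t^{\xi_r}x_r)$, $F_v=x^vF$ and $\psi(v)=\frac12\sum_i(v_i^2+a_iv_i)$. For points $\xi_v\in\rr^r$ to be chosen, and $t>0$, let
$$
P_t(x)=\sum_{v\in\Lambda}t^{\psi(v)}F_v(t^{-\xi_v}x).
$$
In $t^{-\psi(v')}P_t(t^{\xi_{v'}}x)$, a monomial $x^{v+w}$ of $F_v$ carries the power of $t$ with exponent
$$
\psi(v)-\psi(v')+(v+w)\cdot(\xi_{v'}-\xi_v).
$$
If $\xi_v=v$ for all $v$, and $\delta=v'-v\ne0$, this equals $-\frac12\sum_i\delta_i(\delta_i+a_i-2w_i)$. It is negative, because $|a_i-2w_i|\le a_i$. Perturb the $\xi_v$ so that these finitely many exponents stay negative and the $r|\Lambda|$ coordinates become linearly independent over $\qq$. Then, as $t\to\infty$,
$$
t^{-\psi(v)}P_t(t^{\xi_v}x)\to F_v\qquad(v\in\Lambda).
$$

Suppose each $P_t$ has a multiplier $h_t=\sum_u h_{t,u}x^u\in\mathcal H$. Along a suitable sequence $t\to\infty$, the normalization of $h_t(t^{\xi_v}x)$ converges, for every $v$, to a multiplier of $F_v$. This limit has more than one term, since $F$ is not sos. Its Newton polytope therefore has two distinct vertices $u_v,u_v'$, both even, and
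$$
h_{t,u_v}/h_{t,u_v'}\sim c_v\,t^{\xi_v\cdot(u_v'-u_v)},\qquad c_v\ne0.
$$
The $|\Lambda|$ exponents on the right are linearly independent over $\qq$. Distinct monomials in these $|\Lambda|$ ratios thus have distinct orders of growth, and no non-zero polynomial relation holds among the ratios along the sequence. But by hypothesis the vector of ratios lies in a semialgebraic subset of $\rr^{\Lambda}$ of dimension less than $|\Lambda|$, and so on an algebraic hypersurface. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonlinear}]
By Lemma \ref{patch}, the dimension is at least $|\Lambda|$ whenever all the $x^vF$ have degree at most $m$. For $n=3$, take Motzkin's polynomial $1+x_1^4x_2^2+x_1^2x_2^4-3x_1^2x_2^2$ \cite{M}, and let $\Lambda$ consist of the $v\in(6\nn)^2$ with $v_1+v_2\le m-6$. For $n\ge4$, take the Choi--Lam polynomial \cite{CL}
\begin{equation}\label{CL}
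F=1+x_1^2x_2^2+x_1^2x_3^2+x_2^2x_3^2-4x_1x_2x_3.
\end{equation}
Let $\Lambda$ consist of the vectors $2u$, where $u\in\nn^k$, $\sum u_i\le d-2$, and $u_1,u_2,u_3$ are even. Rounding three coordinates down to even numbers is at most $8$-to-$1$, so $|\Lambda|\ge N_k(d-2)/8$.
\end{proof}

Next we show that a multiplier of small degree in $y$ can be forced to have large degree overall. We need the following case of \cite[Theorem 1.2]{BGP}.

\begin{quote}
{\it Let $E\ge1$ and $R(t)=(t-E)(t-E-1)$. Suppose that a function $h$ on $\{0,1\}^{2E}$ is a sum of squares of polynomials of degree at most $E-1$, and that the function $h(v)R(\sum v_i)$ is a sum of squares of polynomials of degree at most $E$. Then $h=0$.}
\end{quote}

\begin{lemma}\label{degree}
Suppose $m=2d$ and $2\le c\le d$.
\begin{enumerate}
\item[(a)] There is a psd polynomial $q(z_1,\dots,z_7,y)$ of degree $m$ such that every multiplier $h(z,y)$ of $q$ with $\deg_yh<m$ has $\deg h\ge6d-6$.
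\item[(b)] There is a psd polynomial $q(z_1,\dots,z_8,y)$ of degree $m$, with $\deg_zq\le2c$, such that every multiplier $h(z,y)$ of $q$ with $\deg_yh<m$ has $\deg_zh\ge6c-6$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (a), put $c=d$. Let $G=\{0,\dots,c-1\}^8$ and $E=4(c-1)$. Let $C_j$ be the cone of functions on $G$ which are sums of squares of polynomials of degree at most $j$. It is closed, being the cone over the convex hull of the compact set of such squares whose values sum to $1$. Call a function $\phi$ on $G$ {\it hard} if there is no non-zero $h\in C_{E-1}$ with $h\phi\in C_E$. Normalizing $h$ and taking limits, we see that the hard functions form an open set.

Summing coordinates in eight blocks of length $c-1$ maps $\{0,1\}^{2E}$ onto $G$. By the quoted theorem, $R(u_1+\dots+u_8)$ is hard, and it remains so when we add a small $\epsilon>0$. Put $Q_j(t)=t(t-1)\cdots(t-j+1)$ and
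$$
g(u)=R(u_1+\dots+u_8)+\epsilon+A\sum_{i=1}^8Q_c(u_i)^2.
$$
After homogenization in degree $2c$, the real projective zeros of the last sum are just the points of $G$, and there $R+\epsilon>0$. By compactness, $g$ is psd for large $A$. Fix such an $A$. For all small $\delta\in\rr^8$, the function $u\mapsto g(u+\delta)$ is hard.

Now write $u=(z_1,\dots,z_7,y)$ in case (a) and $u=(z_1,\dots,z_8)$ in case (b), and let
$$
q_\eta=Q_d(y)^2+\eta\,g(u).
$$
We claim that $q=q_\eta$ works for small $\eta>0$. If not, then along a sequence $\eta\to0$ there are multipliers $h_\eta$ of $q_\eta$ with $\deg_yh_\eta<m$ and $\deg_uh_\eta\le6c-8=2E-2c$. We may assume that $h_\eta\to h\ne0$. Then $hQ_d(y)^2$ is sos. Since $Q_d$ is a product of real factors of degree one, {\it $h$ is sos}.

If $h$ vanished on each hyperplane $y=i$, $0\le i<d$, it would be divisible by $Q_d(y)^2$, contrary to $\deg_yh<m$. Hence $h(\delta,i)\ne0$ for one such $i$ and some arbitrarily small $\delta$. Let $G'=G+(\delta,0)$ in case (a), and $G'=(G+\delta)\times\{i\}$ in case (b), and identify $G'$ with $G$. The function $g$ on $G'$ is hard. Since $G'$ contains $(\delta,i)$, the restriction of $h$ is a non-zero element of $C_{E-1}$. On $G'$ we have $Q_d(y)=0$, so $h_\eta g=\eta^{-1}h_\eta q_\eta$ there, and this lies in $C_E$ by the degree bound. In the limit, $hg\in C_E$, a contradiction.
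\end{proof}

Call a finite set $B$ of monomials in $x_1,\dots,x_k$ {\it stable} if it is closed under replacing a factor $x_b$ by $1$, or by $x_a$ with $a<b$. A stable set that contains a monomial of degree $e$ in $x_a,\dots,x_k$ contains all $N_a(e)$ monomials of degree at most $e$ in $x_1,\dots,x_a$. For large $m$ we need a count that makes use of many monomials at once.

\begin{lemma}\label{density}
Suppose $k\ge2r+1$. Let $S$ be a set of monomials of degree $2j$ in $x_1,\dots,x_k$ which is closed under replacing a factor $x_b$ by $x_a$ with $1\le a<b$. Let $U$ be a uniformly random monomial of degree $2j$ in $x_1,\dots,x_k$, and $W$ a uniformly random monomial of degree $j$ in the last $r+1$ variables. Then
$$
\Pr[U\in S]\ge\Pr[W^2\in S].
$$
\end{lemma}

\begin{proof}
We use induction on $r$. The case $r=0$ holds because $x_k^{2j}\in S$ forces every monomial of degree $2j$ into $S$. Suppose $r\ge1$. Let $\alpha$ and $\beta$ be the exponents of $x_k$ in $U$ and $W$, and put $\phi(a)=\Pr[U\in S\mid\alpha=a]$.

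Take a uniformly random monomial of degree $i+1$ in $x_1,\dots,x_{k-1}$, and delete one of its $i+1$ factors at random. The result is uniform of degree $i$, since the probability of $x^w$ is proportional to $\sum_b(w_b+1)=i+k-1$. This coupling and the hypothesis on $S$ show that $\phi(a)\ge\phi(a+1)$.

Apply the induction hypothesis to the set of monomials $T$ in $x_1,\dots,x_{k-1}$ with $Tx_k^{2b}\in S$. It gives $\phi(2b)\ge\Pr[W^2\in S\mid\beta=b]$. Finally, for $1\le b\le j$,
\begin{align*}
\Pr[\alpha\ge2b-1]&=\prod_{i=1}^{k-1}\frac{2j-2b+1+i}{2j+i}
\le\prod_{i=1}^{r}\frac{(2j-2b+2i)(2j-2b+2i+1)}{(2j+2i)(2j+2i-1)}\\
&\le\prod_{i=1}^r\frac{j-b+i}{j+i}=\Pr[\beta\ge b].
\end{align*}
Thus $\lceil\alpha/2\rceil$ is stochastically at most $\beta$, and
$$
\Pr[U\in S]=\mathbb E\,\phi(\alpha)\ge\mathbb E\,\phi(2\lceil\alpha/2\rceil)\ge\mathbb E\,\phi(2\beta)\ge\Pr[W^2\in S].\qedhere
$$
\end{proof}

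\begin{proposition}\label{core}
Suppose $k\ge17$ and $m\ge4$. There is a pd form $p\in P_{k+1,m}$ whose dehomogenization has no multiplier supported in any stable set $B$ with $|B|\le N$ and $y^m\notin B$.
\end{proposition}

\begin{proof}
A polynomial supported in such a set $B$ has degree less than $N$, and degree less than $m$ in $y$. In particular, there are finitely many such sets. The psd forms with the required property are therefore open in $P_{k+1,m}$, and it is enough to find a psd example. Our examples involve only the last eight or nine variables. If $B$ supports a multiplier of such a polynomial, then it supports one in those variables alone, obtained by giving suitable real values to the others.

\smallskip
{\it Case 1: $m\le38$.} Take $q$ from Lemma \ref{degree}(a), in the variables $x_{k-7},\dots,x_k$. If $B$ supports a multiplier of $q$, then $|B|\ge N_{k-7}(3m-6)$. We show that this exceeds $N_k(m)$. Increasing $k$ by one multiplies the two numbers by $1+\frac{3m-6}{k-6}$ and by $1+\frac m{k+1}$ respectively, so we may take $k=17$. The claim is then
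$$
\binom{3m+4}{10}>\binom{m+17}{17}.
$$
For $m=4$ it reads $8008>5985$. For $6\le m\le38$ it holds even with $\binom{3m+3}{10}$ on the left. Indeed, $m+1$ times the logarithmic derivative of $\binom{3m+3}{10}/\binom{m+17}{17}$ is
$$
\sum_{i=-6}^{3}\frac{3m+3}{3m+i}-\sum_{i=1}^{17}\frac{m+1}{m+i},
$$
which decreases with $m$. So the quotient is least at an endpoint of $[6,38]$. There we have $352716>100947$ and $\binom{117}{10}>8\cdot10^{13}>\binom{55}{17}$.

\smallskip
{\it Case 2: $m\ge40$.} Put $b=\lfloor d/4\rfloor\ge5$ and $c=d-b$. Call the last nine variables $z_1,\dots,z_8,y$, and take $q$ from Lemma \ref{degree}(b). Let $\Lambda$ be the set of vectors $2u$, where $u\in\nn^9$ satisfies
$$
u_1+\dots+u_8\ge c+1,\qquad u_1+\dots+u_9\le d-2,\qquad u_1,u_2,u_3\text{ even}.
$$
Rounding $u_1,u_2,u_3$ down to even numbers and adding the remainders to $u_4$ preserves both sums and is at most $8$-to-$1$. Hence
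\begin{equation}\label{Lambda}
|\Lambda|\ge\frac18\sum_{i=c+1}^{d-2}(d-1-i)N_7(i)\ge\frac{(b-1)(b-2)}{16}\,N_7(c+1).
\end{equation}
Apply Lemma \ref{patch} to the polynomial \eqref{CL} in $z_1,z_2,z_3$, with $\mathcal H$ the set of polynomials of degree less than $N$ whose even part has at most $|\Lambda|$ terms. We obtain a psd polynomial $P(z,y)$ of degree at most $m$, all of whose monomials have $z$-degree at least $2c+2$. Each multiplier of $P$ of degree less than $N$ involves more than $|\Lambda|$ square monomials. Let
$$
p_t=q(z,y)+t^{2c+1}P(z/t,y).
$$
As $t\to\infty$, we have $p_t\to q$ and $t^{-2c-1}p_t(tz,y)\to P$. We claim that $p_t$ works for large $t$.

If not, one set $B$ supports multipliers $h_t(z,y)$ of $p_t$ along a sequence $t\to\infty$. We may assume that the normalizations of $h_t(z,y)$ and $h_t(tz,y)$ converge, to $h'$ and $h''$. These are multipliers of $q$ and of $P$, both supported in $B$. By Lemma \ref{degree}(b), $h'$ has a monomial of $z$-degree $a'\ge6c-6$. Consider any monomial of $h''$, of $z$-degree $a''$, say. If $\kappa_t'$ and $\kappa_t''$ are the coefficients of these two monomials in $h_t$, then
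$$
\kappa_t''=O(|\kappa_t'|)\qquad\text{and}\qquad \kappa_t't^{a'}=O(|\kappa_t''|t^{a''}).
$$
It follows that $a''\ge a'$. So $B$ contains more than $|\Lambda|$ squares of monomials of degree at least $3c-3$ in the last nine variables.

Now apply Lemma \ref{density}, with $r=8$, in each even degree $2j$. If $B$ contains $X_j$ of these squares in degree $2j$, then it contains at least $X_jN_{k-1}(2j)/N_8(j)$ monomials of that degree. The quotient
\begin{equation}\label{quot}
\frac{N_{k-1}(2j)}{N_8(j)}=\frac{2^8\,8!}{(k-1)!}\prod_{i=1}^8(2j+2i-1)\prod_{i=17}^{k-1}(2j+i)
\end{equation}
increases with $j$. Therefore
\begin{equation}\label{ratio}
\frac{|B|}{N}\ge\frac{|\Lambda|\,N_{k-1}(6c-6)}{N_8(3c-3)\,N_k(m)}.
\end{equation}
Since $6c-6\ge m$, the right side increases with $k$, and we estimate it for $k=17$. Put $L=2d+9$. Pairing factors from the two ends of each product, we find
$$
17!\,N_{17}(m)\le L^{17},\qquad 7!\,N_7(c+1)\ge(c+4)^7,\qquad\prod_{i=1}^8(6c-7+2i)\ge(6c)^8.
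$$
We also have $L\le8b+15$, $b\ge5$, $c\ge3d/4$ and $d\ge20$. By \eqref{Lambda}, \eqref{quot} and \eqref{ratio},
\begin{align*}
\frac{|B|}{N}&\ge17\cdot2^7\cdot\frac{(b-1)(b-2)}{L^2}\Big(\frac{c+4}{L}\Big)^7\Big(\frac{6c}{L}\Big)^8\\
&\ge2176\cdot\frac{12}{55^2}\Big(\frac38\Big)^7\Big(\frac{90}{49}\Big)^8>1.1.
\end{align*}
This contradicts $|B|\le N$.
\end{proof}

It remains to pass from stable sets to arbitrary spaces. Order the monomials of each degree reverse lexicographically, with $x_0>\dots>x_k$, and let $V\subseteq H_D$ be a linear space. We use Galligo's theorem \cite[\S15.9]{E}. For $\gamma$ in a non-empty Zariski open subset of $GL_n(\rr)$, the initial monomials of the members of $V\circ\gamma$ span one and the same space $\gin V$. This space has the same dimension as $V$, and its monomials become a stable set when $x_0=1$.

The next lemma is a special case of a theorem of Fl{\o}ystad \cite{F}. We include a short proof by differentiation; compare \cite{FS}.

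\begin{lemma}\label{factor}
If $n\ge3$ and $\gin V=x_0^{D-m}H_m$, then $V=fH_m$ for some form $f$.
\end{lemma}

\begin{proof}
In this order, $y^j$ divides a form if and only if it divides the initial monomial. So for all $\ell$ in a non-empty open set of linear forms, the restriction of $V$ to $\ell=0$ has dimension $N_{k-1}(m)$, and the members of $V$ divisible by $\ell^m$ are the scalar multiples of one form $\ell^mf_\ell$, with $\ell\nmid f_\ell$. Locally, $f_\ell$ can be chosen to depend smoothly on $\ell$, since it spans the kernel of a linear map of constant rank.

For any linear form $\ell'$, differentiate $(\ell+t\ell')^mf_{\ell+t\ell'}\in V$ a total of $m$ times at $t=0$. This gives a member of $V$ congruent to $m!\,(\ell')^mf_\ell$ modulo $\ell$. The $m$-th powers span $H_m$, so by comparing dimensions we see that $V$ and $f_\ell H_m$ have the same restriction to $\ell=0$. The greatest common divisor of this restriction thus has degree $D-m$.

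Let $f$ be the greatest common divisor of $V$. The common complex zeros of $V/f$ have codimension at least two, and the same is true within a general hyperplane. Hence $\deg f=D-m$, and $V=fH_m$ by dimension.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $f\neq0$ is sos, then $fp$ is a multiplier of each $p\neq0$. This proves one direction.

Suppose that the union serves $P_{n,m}$. After one general linear change of variables, the initial space of every $V_i$ is $\gin V_i$. Choose weights $\omega_0>\dots>\omega_k$ that induce our order on the monomials of each degree up to $\max D_i$, and let $\gamma_t$ be the substitution $x_j\mapsto t^{\omega_j}x_j$. Taking a basis with distinct initial monomials, we see that $V_i\circ\gamma_t\to\gin V_i$ in the Grassmannian as $t\to\infty$.

Let $p$ be the pd form of Proposition \ref{core}. Along some sequence $t\to\infty$, the forms $p\circ\gamma_t^{-1}$ have multipliers in the same space $V=V_i\subseteq H_D$. So $p$ has normalized multipliers $h_t\in V\circ\gamma_t$, and we may assume that they converge to a multiplier $h\in\gin V$. In particular, $D$ is even.

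Let $B$ be the stable set belonging to $\gin V$. By the Proposition, $y^m\in B$. Then $B$ contains all $N$ monomials of degree at most $m$, and it has no room for others. Hence $\gin V=x_0^{D-m}H_m$, and $V=fH_m$ by Lemma \ref{factor}. The set $B\setminus\{y^m\}$ is also stable, so the Proposition shows that $x_0^{D-m}y^m$ occurs in $h$.

The initial monomial of $f$ is $x_0^{D-m}$, and we scale $f$ so that its coefficient is $1$. Then $f_t=t^{-(D-m)\omega_0}f\circ\gamma_t$ tends to $x_0^{D-m}$. Write $h_t=f_tg_t$ with $g_t\in H_m$. The forms $g_t$ converge to the psd form $h/x_0^{D-m}$, in which $y^m$ has a positive coefficient. Since $h_tp$ is sos, so is
$$
f\cdot t^{2m\omega_k}\,(g_tp)\circ\gamma_t^{-1}.
$$
Because $\omega_k$ is the smallest weight and $p$ is pd, this tends to $\kappa fy^{2m}$ with $\kappa>0$. Therefore $fy^{2m}$ is sos, and so is $f$.
\end{proof}

Finally, some restriction on $n$ is needed in Theorem \ref{main}. The results of Hilbert and of Coleman and Pasechnik quoted above give
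$$
\lambda(3,m)\le\binom{m-2}{2}<N\qquad\text{and}\qquad\lambda(4,4)\le10<35.
$$
The number $18$ comes from our estimates, and we do not claim that it is least possible. For $4\le n\le17$ we have found only the order of magnitude of $\lambda(n,m)$. Apart from $(4,4)$, we do not know whether $\lambda(n,m)=N$ for these $n$ and $m\ge4$.

\end{document}
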